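# In Polytopes, Balls about the Sharpest Vertex Minimize Perimeter up to a Dimension-Free Radius

Claude

*Autonomous unpublished manuscript*

## Abstract

Morgan proved that in a convex polytope, balls about some vertex minimize perimeter once the volume is small enough. We say how small. Let $w$ be the Lebesgue number of the cover of the polytope by the open stars of its vertices. In every dimension, up to radius $w/8$, the balls about the vertices of least solid angle are the only minimizers. The cube shows that in no dimension can the constant $1/8$ be raised above $1$.

# 1. Introduction

Let $P^n$, $n\ge2$, be the boundary of a compact convex polytope in $\mathbf R^{n+1}$. Morgan [Mo, Thm. 3.8] proved that for sufficiently small volume, geodesic balls about some vertex of $P$ are perimeter minimizing. For solid polytopes, Ritoré and Vernadakis [RV, Thm. 6.8] showed that the small minimizers are exactly the balls about the vertices of least solid angle. For boundaries the same follows from work of Antonelli, Pasqualetto, Pozzetta, and Semola [APPS2, Thms. 1.1, 1.3].

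These arguments use compactness and give no range of volumes. The available diameter bounds for minimizers have constants depending on the dimension and on a lower volume bound (see [APPS1]). Explicit ranges are known in special cases, such as certain polyhedra in $\mathbf R^3$ [CFG] and the solid three-dimensional cube, where the problem is now completely solved ([OAI], [DLL], after [Mi]). We know of none for general polytopes.

Let $w=w(P)$ be the infimum of the diameters of sets $S\subset P$ such that the facets meeting $S$ have no common vertex. For the unit cube $w=1$ in every dimension. Our Theorem 3.7 states:

> *In a convex polytope of any dimension, geodesic balls of radius at most $w/8$ about the vertices of least solid angle minimize perimeter, and they are the only minimizers for their volumes.*

The constant depends on neither the dimension, the solid angles, nor the number of faces. As $n\to\infty$, the $8$ improves to $\pi e/2+o(1)<4.3$. In every dimension the statement fails on the cube for radii just above $w$ (3.9). Thus the range is optimal up to an absolute factor in the radius. We have not found the best constant (3.11).

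**1.1. The proof.** Cutting a piece off a region costs perimeter to first order, whereas cutting off an eigenfunction costs energy only to second order. We therefore trade the isoperimetric problem for an eigenvalue problem.

(1) A set of diameter less than $w$ lies in the tangent cone at a vertex. Hence it satisfies the isoperimetric and Faber–Krahn inequalities of the sharpest cone.

(2) If some region beats the ball of radius $r$, by however little, then a function of the distance to its boundary violates that Faber–Krahn inequality, at an eigenvalue of about $(n!)^{2/n}/r^2$ (Lemma 3.4). Here nonnegative curvature is used, and nothing is lost in the sharp constant.

(3) Among such functions we choose an extremal one. Its support has diameter less than $8r$ (Lemmas 2.1, 2.3, and 3.5). This contradicts (1) if $r\le w/8$.

(4) Uniqueness follows by shrinking a minimizer through its parallel sets.

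**1.2. Solid polytopes and other spaces.** The proof covers solid polytopes as well. In fact it gives a local-to-global theorem for compact spaces of nonnegative Ricci curvature (Theorem 3.6), which applies for example to flat tori (3.10).

**1.3. Sources.** The plan of confining a minimizer to a tangent cone is Morgan's. The estimate for parallel sets (3.3) comes from [APPS1], in a form due to Antonelli and Glaudo [AG], who also use it for rigidity. Test functions built on parallel sets are classical [Pol]. Buser [Bu] bounded eigenvalues by isoperimetric constants under a Ricci bound, with a loss in the constant. Surgery on eigenfunctions, with dimension-dependent bounds, appears in [BM]. Lemma 2.1 is in the spirit of [GM], [FT], and [BL].

# 2. Estimates in One Variable

The first lemma is the source of the diameter bound.

**2.1. Decay Lemma.** *Let $N\ge2$ and $\gamma=2/N$. Let $\nu,\mu$ be probability measures on $\mathbf R$ without atoms. Suppose that*

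$$\int g'^2\,d\mu\ \ge\ (m^{-\gamma}-1)\int g^2\,d\mu \tag{1}$$

*whenever $0<m<1$ and $g$ is bounded, Lipschitz, and piecewise smooth, with $\nu\{g\ne0\}\le m$. Then $\nu$ is carried by an interval of length at most*

$$D(N)=\tfrac{3\pi}{4}N+3.8\sqrt N .$$

*For each $q>1$, the length is also at most $\frac{(q+1)\pi}{4}N+c_q\sqrt N$, where $c_q$ depends only on $q$.*

*Proof.* Multiply all lengths by $\sqrt\gamma$. The factor in (1) becomes
$$G(m)=(m^{-\gamma}-1)/\gamma\ \ge\ -\log m\ \ge\ 1-m .$$
Put $m(t)=\nu(-\infty,t)$ and $M(t)=\mu(-\infty,t)$, and let $s<t$.

Suppose that $m(t)\le m<1$, and let $a=\sqrt{G(m)}$. Take $g=1$ to the left of $s$, $g=0$ to the right of $t$, and $g(x)=\sinh a(t-x)/\sinh a(t-s)$ in between. Then $g'^2-a^2g^2$ equals $-a^2$ to the left of $s$ and $a^2/\sinh^2a(t-s)$ on $(s,t)$. So (1) gives

$$M(s)\le \frac{M(t)}{\cosh^2a(t-s)}\le 4e^{-2a(t-s)}M(t). \tag{2}$$

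Next take $g=0$ to the left of $s$, $g=1$ to the right of $t$, and $g$ linear in between. Since $\nu\{g\neq0\}=1-m(s)$, (1) gives

$$m(s)\,\bigl(1-M(t)\bigr)\le \frac{M(t)}{(t-s)^2}. \tag{3}$$

We apply (2) and (3) alternately. Set
$$a_k=q^k\sqrt{\log2},\qquad m_k=(1+\gamma a_k^2)^{-1/\gamma},$$
so that $G(m_k)=a_k^2$, $m_0\ge1/2$, and $m_k\le1/(1+a_k^2)$. Fix $0<\beta\le\log 2q$ and $K>0$ such that

$$Ke^{2\beta}\Bigl(\frac1{\beta^2q^2}+\frac{1}{a_1^2(1+a_1^2)}\Bigr)\le1. \tag{4}$$

Choose $t_0$ with $m(t_0)=1/2$. Let $M_0=\max\{M(t_0),1/4\}$, and for $k\ge1$ let $M_k=Km_k/a_k^2$. Define $b_k$ and $t_{k+1}$ by
$$4e^{-2b_k}M_k=M_{k+1},\qquad t_{k+1}=t_k-b_k/a_k .$$
For $k\ge1$ we have $b_k\ge\log2q\ge\beta$. By (4), $e^{2b_0}\ge1/M_1\ge e^{2\beta}$, so $b_0\ge\beta$ as well.

We claim that *$m(t_k)\le m_k$ and $M(t_k)\le M_k$ for all $k$.* This holds for $k=0$. Assume it for $k$. By (2), $M(t_{k+1})\le M_{k+1}$. At the point $t'=t_{k+1}+\beta/a_k\le t_k$, (2) also gives $M(t')\le e^{2\beta}M_{k+1}$. Then (3) and (4) yield
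$$m(t_{k+1})\le\frac{a_k^2}{\beta^2}\cdot\frac{e^{2\beta}M_{k+1}}{1-e^{2\beta}M_1}
=\frac{Ke^{2\beta}}{\beta^2q^2(1-e^{2\beta}M_1)}\,m_{k+1}\le m_{k+1},$$
proving the claim.

Hence $\nu$ has no mass to the left of $t_0-\sum b_k/a_k$. To bound the sum, note that
$$b_k=\log2q+\tfrac12\log(m_k/m_{k+1}),$$
except that $b_0$ has the additional term $\frac12\log\bigl(M_0a_0^2/(Km_0)\bigr)\le\frac12\log(2M_0a_0^2/K)$. Moreover
$$\frac1{2a_k}\log\frac{m_k}{m_{k+1}}=\int_{a_k}^{a_{k+1}}\frac{a}{a_k}\,\frac{da}{1+\gamma a^2}\le\frac{q+1}2\int_{a_k}^{a_{k+1}}\frac{da}{1+\gamma a^2},$$
because $a/a_k$ is increasing with mean $(q+1)/2$ and the other factor is decreasing.

Repeat the argument to the right of $t_0$, starting from $M_0'=\max\{1-M(t_0),1/4\}$, and observe that $M_0M_0'\le1/4$. Since $\gamma\le1$, the two sums total at most

$$\frac1{a_0}\Bigl[\log\frac{a_0^2}{K}+\frac{2q\log2q}{q-1}\Bigr]+(q+1)\Bigl[\frac{\pi}{2\sqrt\gamma}-\arctan a_0\Bigr]. \tag{5}$$

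Dividing by $\sqrt\gamma$ restores the original lengths. For general $q$, take $\beta=1/2$ and $K$ small. For the explicit bound take $q=2$, $\beta=1$, $K=3/8$. Then the left side of (4) is less than $0.96$, and (5) is less than $5.32+3\pi/(2\sqrt\gamma)$. Finally $5.32/\sqrt2<3.8$. ∎

From now on, $\varphi$ denotes the solution of
$$\varphi''+\frac{n-1}{s}\varphi'+\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0,$$
and $j$ its first positive zero. Thus $\varphi=2^\alpha\Gamma(n/2)s^{-\alpha}J_\alpha(s)$ with $\alpha=n/2-1$, and $\varphi$ decreases on $[0,j]$.

**2.2. Lemma.** *For $n\ge2$,*
$$V_n:=\int_0^j\varphi'^2s^{n-1}\,ds\Big/\int_0^j\varphi'^2\,\frac{ds}{s}\ \ge\ n!.$$
*In particular $n!<j^n$.*

*Proof.* The derivative of $\varphi^2+\varphi'^2$ is $-2(n-1)\varphi'^2/s$. The derivative of $s^n(\varphi^2+\varphi'^2)+(n-2)s^{n-1}\varphi\varphi'$ is $2s^{n-1}\varphi^2$. Also $\int_0^j\varphi'^2s^{n-1}ds=\int_0^j\varphi^2s^{n-1}ds$. Hence
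$$V_n=\frac{(n-1)j^n\varphi'(j)^2}{1-\varphi'(j)^2}\ge(n-1)\,2^{n-2}\,\Gamma(n/2)^2\,j^2J_\alpha'(j)^2 .$$
The exact formula gives $V_2=2.13\ldots$, $V_3=6.99\ldots$, and $V_4>29$.

For $n\ge5$ we use three classical facts:

- the Wronskian identity $|J_\alpha'(j)Y_\alpha(j)|=2/(\pi j)$;
- the bound $J_\alpha(s)^2+Y_\alpha(s)^2\le2/(\pi\sqrt{s^2-\alpha^2})$ for $s>\alpha$ [W, §13.74];
- the bound $j^2>(\alpha+1)(\alpha+5)$ [Lo], that is, $j^2-\alpha^2>3n-1$.

Together they give $j^2J'_\alpha(j)^2\ge\frac2\pi\sqrt{3n-1}$. The duplication formula and $\Gamma(z+\frac12)\le\sqrt z\,\Gamma(z)$ give $2^{n-2}\Gamma(n/2)^2\ge\sqrt{\pi/(2n)}\,(n-1)!$. Therefore
$$\frac{V_n}{n!}\ge\frac{n-1}{n}\sqrt{\frac{2(3n-1)}{\pi n}} .$$
The right side increases with $n$ and exceeds $1.06$ at $n=5$. Finally $V_n<j^n$, since $V_n$ is a weighted mean of $s^n$ over $(0,j)$. ∎

**2.3. Lemma.** *For $n\ge2$, $D(n)<8\,(n!)^{1/n}$.*

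*Proof.* For $n\ge11$, Stirling's lower bound gives
$$8(n!)^{1/n}\ge\tfrac8e\bigl(n+\tfrac12\log2\pi n\bigr)>2.943\,n+6.2 .$$
This exceeds $D(n)$, because $0.586\,n+6.2>3.8\sqrt n$ by the arithmetic-geometric mean inequality. The remaining cases are as follows.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $D(n)<$ | 10.1 | 13.7 | 17.1 | 20.3 | 23.5 | 26.6 | 29.6 | 32.7 | 35.6 |
| $8(n!)^{1/n}>$ | 11.3 | 14.5 | 17.7 | 20.8 | 23.9 | 27.0 | 30.1 | 33.1 | 36.2 |

∎

# 3. Isoperimetric Regions

**3.1. Definitions.** Throughout, $n\ge2$ and $X$ is a compact $\mathrm{RCD}(0,n)$ space whose measure is $\mathcal H^n$. This class contains convex bodies, their boundaries with the intrinsic metric, and closed manifolds of nonnegative Ricci curvature (see [Poz]). The reader may take $X$ to be a polytope. In a solid body, perimeter means relative perimeter. Regions are identified up to null sets.

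We use the standard calculus on $X$: the existence of perimeter-minimizing regions, Rellich compactness, the coarea formula, and the fact that distance functions have unit gradient almost everywhere and null level sets.

Let $\omega_n$ be the volume of the Euclidean unit ball. The *density* $\theta_x$ at $x$ is the limit of $\mathcal H^n(B(x,s))/(\omega_ns^n)$ as $s\to0$. At a vertex it is the normalized solid angle.

Given $\theta>0$, we divide volume and perimeter by $\theta\omega_n$ and write the results as $|E|$ and $\operatorname{Per}E$. The isoperimetric inequality of a cone of density $\theta$ then reads

$$\operatorname{Per}E\ge n|E|^{1-1/n}. \tag{I}$$

For nonzero $f\in W^{1,2}(X)$, put $\Omega_f=\{f\ne0\}$ and $R(f)=\int|\nabla f|^2/\int f^2$. The corresponding Faber–Krahn inequality reads

$$R(f)\ge j^2\,|\Omega_f|^{-2/n}. \tag{F}$$

Both inequalities are invariant under scaling of the metric. By the usual symmetrization argument, *if (I) holds for all subsets of $S$, then (F) holds for all $f$ vanishing outside $S$.* Inequality (I) always holds with some positive constant in place of $n$ when $|E|\le|X|/2$. Hence (F) holds with some positive constant when $|\Omega_f|\le|X|/2$.

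We need two known theorems.

**3.2. Theorem** ([Mo, Thm. 3.3B] for boundaries, [LP] for solids; see also [APPS2, Thm. 1.1]). *In the tangent cone at a vertex $p$ of a convex polytope, balls about the apex minimize perimeter. Equivalently, (I) holds there with $\theta=\theta_p$.*

**3.3. Theorem on Parallel Sets** ([APPS1, Sect. 3], [AG, Lemma 2.5]). *Let $E\subset X$ be perimeter minimizing, with $0<|E|<|X|$. Represent $E$ by an open set with null boundary. Let $d$ be the signed distance from $\partial E$, negative in $E$, and put*
$$V(t)=|\{d<t\}|,\qquad A(t)=\operatorname{Per}\{d<t\},$$
*so that $V'=A$ almost everywhere. Then there is an affine function $L$, nonnegative on $[0,|X|]$, such that for almost all $t$*
$$A(t)\le n\,L(V(t))^{1-1/n},$$
*with equality at $t=0$.*

*Remark.* Since [AG] has noncompact spaces in view, we recall the deduction. By [APPS1], $E$ has a mean curvature $H\in\mathbf R$ in a barrier sense. Passing to the complement if necessary, assume $H\ge0$, and put $k(t)=(1+Ht/(n-1))_+$. The Laplacian comparison of [APPS1] gives $A(t)\le A(0)k(t)^{n-1}$, and shows that $A/k^{n-1}$ is essentially nonincreasing for $t>0$.

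Let $c=n/(n-1)$ and
$$\ell(v)=1+cH\,\frac{v-V(0)}{A(0)} .$$
For $t<0$, integration gives $\ell(V(t))\ge k(t)^n$. For $t>0$, put $\kappa=A(t)/(A(0)k(t)^{n-1})\le1$. Integration gives $\ell(V(t))\ge1+\kappa(k(t)^n-1)\ge\kappa^ck(t)^n$. In both cases $\ell(V(t))\ge(A(t)/A(0))^c$, so we may take $L=(A(0)/n)^c\,\ell$.

The next lemma converts a failure of (I) into a failure of (F). The inner parallel sets of a minimizer may have more perimeter than balls of the same volume. The point is that the outer ones make up for it.

**3.4. Lemma.** *If (I) fails for a set of volume at most $n!$, then there is a function $f$ with $R(f)<1$ and $|\Omega_f|\le j^n$.*

*Proof.* If $|X|\le j^n$, take $f=1$. Otherwise, by Lemma 2.2, (I) fails for a minimizer $E$ of volume $V_0\le n!<j^n<|X|$. Take $d,V,A,L$ from Theorem 3.3, so that $0<L(V_0)<V_0$. Let $\varepsilon=L(0)/V_0\ge0$. Comparing two affine functions at $0$ and at $V_0$, we find

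$$L(v)-v<\varepsilon\,(V_0-v)\qquad(v>0). \tag{1}$$

On $[0,j^n]$ define
$$\bar A(v)=nL(v)^{1-1/n},\qquad A_0(v)=nv^{1-1/n},\qquad\psi(v)=\varphi(v^{1/n}),\qquad\Psi(v)=\int_0^v\psi .$$
Since $L(0)\ge0$, $L(j^n)>0$, and $\Psi(v)\le v$, the ratio $\Psi/\bar A$ is bounded. The equation for $\varphi$ says that $\Psi/A_0=-\varphi'(s)$ when $v=s^n$. Hence
$$B_0:=\int_0^{j^n}\frac{\Psi^2}{A_0^2}\,dv=\int_0^{j^n}\psi^2\,dv .$$
Let $B=\int_0^{j^n}\Psi^2/\bar A^2\,dv$ and $\sigma=2-2/n$. By (1) and the convexity of $x^{-\sigma}$,
$$L(v)^{-\sigma}>v^{-\sigma}\bigl(1+\sigma\varepsilon\,(v-V_0)/v\bigr).$$
Since $V_0\le V_n$ by Lemma 2.2,

$$B-B_0>\sigma\varepsilon n\int_0^j\varphi'^2\,(s^n-V_0)\,\frac{ds}{s}\ \ge\ 0. \tag{2}$$

Let $t_0=\min d$, and choose $t_1$ with $V(t_1)=j^n$. Define $f=\Phi(d)$, where
$$\Phi(t)=\int_t^{t_1}\frac{\Psi(V(\tau))}{\bar A(V(\tau))}\,d\tau\quad(t\le t_1),\qquad\Phi(t)=0\quad(t\ge t_1).$$
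Then $f$ is Lipschitz, $|\Omega_f|\le j^n$, and $\int|\nabla f|^2=B$. Integrating by parts and using $V'\le\bar A(V)$, we obtain
$$\int_{\Omega_f} f\,\psi(V(d))=\int_{t_0}^{t_1}\Phi\,(\Psi\circ V)'\,dt=\int_{t_0}^{t_1}\frac{\Psi(V)^2}{\bar A(V)}\,dt\ \ge\ B .$$
By the Cauchy–Schwarz inequality, $\int f^2\ge B^2/B_0$. Thus $R(f)\le B_0/B<1$ by (2). ∎

**3.5. Lemma.** *Suppose that some $f_1$ has $R(f_1)<1$ and $|\Omega_{f_1}|\le j^n$. Then for every $D>D(n)$, (F) fails for a function that vanishes outside a set of diameter at most $D$.*

*Proof.* Choose $N>n$ and $R(f_1)<\lambda_0<1$ with $D(N)/\sqrt{\lambda_0}\le D$. Put $\gamma=2/N<2/n$, and minimize
$$\mathcal F(f)=\max\{R(f),\lambda_0\}\,|\Omega_f|^\gamma$$
over $f\in W^{1,2}(X)$ with $\int f^2=1$.

A minimizer exists. Indeed, when $|\Omega_f|\le|X|/2$ we have $\mathcal F(f)\ge c|\Omega_f|^{\gamma-2/n}$ by 3.1. So along a minimizing sequence $|\Omega_f|$ is bounded below, and hence $R(f)$ is bounded. Rellich compactness and the lower semicontinuity of $R(f)$ and $|\Omega_f|$ give a minimizer $f$.

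We may replace $f$ by a minimizer of $R$ among the functions vanishing outside $\Omega_f$, since this does not increase $\mathcal F$. With $\Omega=\Omega_f$ and $\lambda=R(f)$, we then have

$$\int\nabla f\cdot\nabla h=\lambda\int fh\qquad\text{for all }h\in W^{1,2}(X)\text{ vanishing outside }\Omega. \tag{1}$$

Since $\mathcal F(f)\le\mathcal F(f_1)\le\lambda_0j^{n\gamma}$, we have $|\Omega|\le j^n$ and
$$\lambda|\Omega|^{2/n}\le\lambda_0j^{n\gamma}|\Omega|^{2/n-\gamma}\le\lambda_0j^2<j^2 .$$
So $f$ violates (F).

It remains to bound the diameter. Let $g$ be Lipschitz, with $|\Omega\cap\{g\neq0\}|\le m|\Omega|$ for some $0<m<1$, and suppose $fg\not\equiv0$. Put $\Lambda=\max\{\lambda,\lambda_0\}$. By minimality,
$$\max\{R(fg),\lambda_0\}\ge\Lambda m^{-\gamma}>\lambda_0,$$
so $R(fg)\ge\Lambda m^{-\gamma}$. On the other hand, (1) with $h=fg^2$ gives
$$\int|\nabla(fg)|^2=\lambda\int f^2g^2+\int f^2|\nabla g|^2 .$$
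Therefore

$$\int f^2|\nabla g|^2\ \ge\ \lambda_0\,(m^{-\gamma}-1)\int f^2g^2 . \tag{2}$$

This also holds trivially when $fg\equiv0$.

Let $x,y$ belong to the support of the measure $1_\Omega\,\mathcal H^n$, and let $u=\sqrt{\lambda_0}\operatorname{dist}(x,\cdot)$. Let $\nu$ be the image under $u$ of normalized volume on $\Omega$, and $\mu$ the image of the probability measure with density $f^2$. Applied to functions of $u$, (2) is the hypothesis of Lemma 2.1. Both $0$ and $u(y)$ lie in the support of $\nu$, so $\operatorname{dist}(x,y)\le D(N)/\sqrt{\lambda_0}\le D$. ∎

We can now pass from sets of small diameter to sets of small volume.

**3.6. Theorem.** *Let $\theta,w>0$, and suppose that (I) holds for all subsets of $X$ of diameter less than $w$. Then (I) holds for every set of volume $|E|=r^n$ with $0<r\le w/8$. If equality holds, then $E$ is the ball of radius $r$ about a point of density $\theta$.*

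*As $n\to\infty$, the constant $8$ may be replaced by $\pi e/2+o(1)$, uniformly in $X$ and $\theta$.*

*Proof.* By Lemma 2.3, choose $C<8$ with $D(n)<C(n!)^{1/n}$. Suppose that (I) fails for a set of volume $r^n$ with $r\le w/C$. Scale the metric so that $r^n=n!$. By Lemmas 3.4 and 3.5, (F) fails for a function vanishing outside a set of diameter less than $C(n!)^{1/n}=Cr\le w$. By 3.1 this contradicts the hypothesis. Thus

$$\text{(I) holds whenever }|E|\le(w/C)^n. \tag{1}$$

In particular $|X|>(w/C)^n$, since $X$ has no perimeter.

Now let $E$ give equality in (I), with $|E|=r^n$ and $r\le w/8<w/C$. Then $E$ is perimeter minimizing, and the function $L$ of Theorem 3.3 satisfies $L(r^n)=r^n$. Applying (1) to the parallel sets shows that $L(v)\ge v$ on both sides of $r^n$. Hence $L(v)\equiv v$.

It follows that $V'\le nV^{1-1/n}$, so $V(t)\ge(r+t)^n>0$ for $-r<t\le0$. By compactness there is a point $x$ with $d(x)\le-r$, and so $B(x,r)\subset E$.

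By (1) and the coarea formula, $|B(x,s)|^{1/n}-s$ is nondecreasing on $[0,r]$. It vanishes at $s=0$ and is at most $0$ at $s=r$, so it vanishes identically. Therefore $E=B(x,r)$ and $\theta_x=\theta$.

For the last assertion, use the second bound of Lemma 2.1 in place of $D(N)$. Since $(n!)^{1/n}\sim n/e$, for large $n$ any constant greater than $(q+1)\pi e/4$ will serve. Let $q\to1$. ∎

The following is our main theorem. Recall from the introduction that if $S\subset P$ has diameter less than $w(P)$, then the facets meeting $S$ have a common vertex.

**3.7. Theorem.** *For $n\ge2$, let $P^n$ be the boundary of a convex polytope in $\mathbf R^{n+1}$, or a solid convex polytope in $\mathbf R^n$. Let $\theta$ be the least density at a vertex. For*
$$0<r\le w(P)/8,$$
*the perimeter-minimizing regions of $\mathcal H^n$-measure $\theta\omega_nr^n$ are exactly the geodesic balls of radius $r$ about the vertices of density $\theta$. As $n\to\infty$, the constant $8$ may be replaced by $\pi e/2+o(1)$.*

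*Proof.* Let $S\subset P$ be closed, with diameter less than $w=w(P)$. The facets meeting $S$ have a common vertex $p$, and the other facets stay a positive distance from $S$. So $P$ coincides with its tangent cone at $p$ in a neighborhood of $S$. Since $\theta_p\ge\theta$, Theorem 3.2 gives (I) for all subsets of $S$. Thus Theorem 3.6 applies.

Let $p$ be a vertex of density $\theta$. The closed ball of radius $r$ about $p$ has diameter less than $w$. The facets through $p$ have no other common vertex, so this ball meets no other facets. It is therefore the ball about the apex of the tangent cone. It has volume $|B(p,r)|=r^n$ and gives equality in (I), so it is perimeter minimizing.

By Theorem 3.6, any other minimizer of that volume is a ball of radius $r$ about a point of density $\theta$. It remains to show that $\theta_x>\theta$ when $x$ is not a vertex.

Take a vertex $p$ of the smallest face containing $x$, and place $p$ at the origin. The tangent cones of the solid body satisfy $K_x=K_p+\mathbf Rx$, and $K_p$ contains no line. For a solid polytope, $K_p\subsetneq K_x$ gives $\theta_x>\theta_p$ at once.

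For a boundary, Crofton's formula shows that the density of $\partial K$ is proportional to the measure of the set of 2-planes through $0$ that meet the interior of $K$. Choose a hyperplane $\Pi$ with $\Pi\cap K_p=\{0\}$. Since $x\notin\Pi$, a line parallel to $x$ through an interior point of $K_p$ meets $\Pi$ in an interior point of $K_x$. Since $\dim\Pi=n\ge2$, some 2-plane in $\Pi$ through $0$ contains that point. All nearby 2-planes through $0$ meet the interior of $K_x$ and meet $K_p$ only at $0$. Hence $\theta_x>\theta_p\ge\theta$. ∎

**3.8. Remark.** The number $w$ is easy to estimate. Let $h$ be the least distance from a vertex to the hyperplane of a facet not containing it. Then
$$w\ge h/(n+1).$$
Indeed, each $x\in P$ is a convex combination of at most $n+1$ vertices, one of which, $p$, has weight at least $1/(n+1)$. Every facet not containing $p$ is then at distance at least $h/(n+1)$ from $x$.

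For a particular polytope the true range may be longer than $w$ suggests. In Theorem 3.7 one may replace $w$ by any number for which the hypothesis of Theorem 3.6 holds.

**3.9. The cube.** For the unit cube, solid or boundary, $w=1$. A set of smaller diameter cannot meet two opposite facets, and facets with no opposite pair share a vertex, while an edge does meet two opposite facets. Thus balls about a vertex are the only minimizers for all volumes up to $\omega_n16^{-n}$ in $[0,1]^n$, and up to $(n+1)\omega_n16^{-n}$ in $\partial[0,1]^{n+1}$.

In every dimension $n\ge2$, balls about a vertex fail to minimize for $r$ slightly greater than $1$. In the solid cube the sphere then meets the far facets at an angle other than $\pi/2$, so it is not stationary.

In the boundary, consider the ball about $0$, and the facet $\{1\}\times[0,1]^n$ with coordinates $y_1,\dots,y_n$. By unfolding across the $n$ ridges through $y=0$, the squared distance from the center, for small $y$, is
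$$1+|y|^2+2\min_iy_i .$$
The boundary of the ball therefore has a crease inside this facet, where two of the $y_i$ tie for the minimum. Rounding off the crease reduces perimeter.

Hence in no dimension can $w/8$ be replaced by $cw$ with $c>1$.

**3.10. Flat tori.** In a flat torus of any dimension $n\ge2$, a set of diameter less than the injectivity radius $\iota$ lies in a Euclidean ball. By Theorem 3.6 with $\theta=1$, round balls of radius at most $\iota/8$ are the only minimizers for their volumes.

**3.11. Question.** In the unit square, quarter discs lose to strips beyond radius $2/\pi$. So the best constant valid for all polytopes lies between $1/8$ and $2/\pi$. In the solid three-dimensional cube, balls minimize up to radius $2/3$ ([OAI], [DLL]). *Does Theorem 3.7 hold for all $r<2w/\pi$?*
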